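\documentclass[11pt]{article}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\tX}{\widetilde X}
\newcommand{\tR}{\widetilde R}
\newcommand{\sqrti}{\sqrt{-1}}
\newcommand{\dbar}{\overline\partial}
\newcommand{\ddbar}{\sqrti\,\partial\dbar}
\newcommand{\dxx}{\sqrti\,dx\wedge d\bar x}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\PU}{\mathrm{PU}}

\title{A Short Proof of the Stein Criteria for Ball Bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Takakura proved that a holomorphic ball bundle over a compact Riemann surface is always weakly $1$-complete, and that a holomorphic section is the only obstruction to its being Stein. We give a short proof, based on one Levi form inequality obtained by completing a square. Its analytic inputs are Corlette's existence theorem, Hodge theory and Grauert's solution of the Levi problem. The method also gives Takakura's criterion over K\"ahler bases of higher dimension, without the Demailly--P\u{a}un theorem.
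\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and Main Results}

\subsection{Background}

A complex manifold is \emph{weakly $1$-complete} when it carries a smooth plurisubharmonic exhaustion. By Grauert's theorem \cite{Grauert}, it is Stein exactly when such an exhaustion can be chosen strictly plurisubharmonic.

Bundles with fibre the unit ball $\B^m\subset\C^m$ are locally pseudoconvex domains in projective bundles, but their global convexity depends on the base. Diederich and Forn{\ae}ss \cite{DF} found a disc bundle over a Hopf surface with no plurisubharmonic exhaustion. A K\"ahler base rules this out.

\begin{theorem}[Diederich--Ohsawa {\normalfont\cite[Theorem~1]{DO}}]
If the base of a holomorphic $\B^1$-bundle is compact K\"ahler, then its total space is weakly $1$-complete.
\end{theorem}

Seo \cite{Seo} extended this to bounded symmetric fibres when the monodromy is reductive. Over a compact Riemann surface, Barrett \cite{Barrett} showed that a disc bundle without holomorphic sections is Stein. Adachi, Lee and Seo \cite[Theorem~1.2]{ALS} showed that a ball bundle over a surface of genus at least two is $1$-convex if it has a harmonic section of real rank two at some point. None of the results on bundles just recalled is used below.

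\subsection{Ball Bundles over Compact Riemann Surfaces}

Our main purpose is to give a simpler proof of the following theorem.

\begin{theorem}[Takakura {\normalfont\cite[Theorem~1.3]{Takakura}}]\label{thm:curve}
Let $m\ge1$. The total space $E$ of any holomorphic $\B^m$-bundle over a connected compact Riemann surface $R$ is weakly $1$-complete, and each of the following properties implies the other two:
\begin{enumerate}
 \item $E$ is Stein;
 \item $E\to R$ has no holomorphic section;
 \item every compact analytic subset of $E$ is finite.
\end{enumerate}
\end{theorem}

For reductive monodromy, the proof in \cite{Takakura} separates cases by the rank of a harmonic section. It combines the theorems of Seo, Barrett and Adachi--Lee--Seo with Hartman's uniqueness theorem and the Docquier--Grauert theorem. For non-reductive monodromy, its longest step is an estimate of the full Levi form of an explicit exhaustion.

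We replace these steps by two elementary observations. First, it suffices to find a function $P\ge0$ on $E$ whose Levi form dominates the pullback of a form on $R$ with positive integral (Lemma~\ref{lem:criterion}). The function $P$ need be neither exhaustive nor strictly plurisubharmonic. Second, let $H$ be the Hermitian form of signature $(m,1)$ that defines the ball. For an \emph{arbitrary} smooth vector-valued function $S(x)$, the Levi form of
\[
 \frac{|H(S(x),Z)|^2}{-H(Z,Z)}
\]
is bounded below by an explicit multiple of $\dxx$ (Lemma~\ref{lem:levi}). When $S$ lifts a harmonic section, this settles the reductive case for all ranks at once. Two other choices of $S$ settle the non-reductive case with nontrivial dilation. In the remaining case $P$ is a squared Euclidean distance.

Several ingredients come from earlier work. The logarithm of the function $\Phi_s$ in \eqref{eq:Phi} is, up to a factor, the exhaustion of \cite{DO,Seo}. From \cite[\S3.2.1]{Takakura} we take the division of the non-reductive case by the dilation character, the weight $r_+$ and the function $r_+^2/\delta$. Proposition~\ref{prop:nodilation} follows the two steps of \cite[Proposition~3.8]{Takakura}, with Lemma~\ref{lem:criterion} in place of the Stein criteria for affine bundles of \cite{Ohsawa,Takakura}; the squared distance to a harmonic section also comes from that setting. Correcting a fibrewise exhaustion by positivity in the base direction is a familiar device in the Serre problem; compare \cite{Stehle}.

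\subsection{Ball Bundles over Compact K\"ahler Manifolds}

The same two lemmas apply over bases of any dimension. Write $E_\rho$ for the ball bundle with monodromy $\rho$ and $c_\rho$ for its Toledo class; see \S\ref{subsec:bundles}.

\begin{theorem}[Takakura {\normalfont\cite[Theorem~1.4]{Takakura}}]\label{thm:higher}
For a compact K\"ahler manifold $X$ of dimension at least two and a reductive representation $\rho\colon\pi_1(X)\to\Aut(\B^m)$, the manifold $E_\rho$ is Stein if and only if the class $c_\rho$ is K\"ahler.
\end{theorem}

In \cite{Takakura}, necessity is derived from the holomorphic de Rham theorem, resolution of singularities and the Demailly--P\u{a}un criterion \cite{DP}. We obtain a K\"ahler representative directly, by restricting a strictly plurisubharmonic function to the harmonic section.

\section{Preliminaries}

Throughout, $X$ is a connected compact K\"ahler manifold with universal cover $\tX$. We write $R$ for $X$ when it is a Riemann surface. A real $(1,1)$-form $\sqrti\sum a_{jk}\,dx_j\wedge d\bar x_k$ is identified with the Hermitian form $\xi\mapsto\sum a_{jk}\xi_j\bar\xi_k$. Hermitian products are linear in the first variable, and the subscripts $x,\bar x,t,\bar t$ denote derivatives.

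\subsection{Ball bundles and their sections}\label{subsec:bundles}

On $\C^{m+1}$ put $H(Z,W)=\sum_{j\le m}Z_j\overline W_j-Z_{m+1}\overline W_{m+1}$. The map $w\mapsto[(w,1)]$ identifies $\B^m$ with the set of $H$-negative lines, and $\Aut(\B^m)=\PU(m,1)$. A holomorphic fibre bundle with Kobayashi hyperbolic fibre has locally constant transition maps \cite{Royden}. Every holomorphic $\B^m$-bundle over $X$ therefore has the form
\[
 p\colon E_\rho=\tX\times_\rho\B^m\longrightarrow X,\qquad \rho\colon\pi_1(X)\to\PU(m,1).
\]
We identify its sections with $\rho$-equivariant maps $s\colon\tX\to\B^m$. Smooth sections exist because $\B^m$ is contractible.

For a smooth $\C^{m+1}$-valued function $S(x)$ and $[Z]\in\B^m$, set
\[
 F_S(x,[Z]):=\frac{|H(S(x),Z)|^2}{-H(Z,Z)}.
\]
This is unchanged when one element of $\mathrm U(m,1)$ is applied to both $S$ and $Z$. A smooth section $s$ has the lift $S=(s,1)/\sqrt{1-|s|^2}$ with $H(S,S)=-1$, and all lifts so normalized give the same $F_S$. We thus obtain a smooth function on $E_\rho$,
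\begin{equation}\label{eq:Phi}
 \Phi_s(x,w):=F_S(x,[(w,1)])=\frac{|1-\langle s(x),w\rangle|^2}{(1-|s(x)|^2)(1-|w|^2)}.
\end{equation}
It is an exhaustion, since $X$ is compact. At any given $x$ we can choose a flat trivialization with $s(x)=0$; this shows that $\Phi_s\ge1$.

We give $\B^m$ the invariant metric $\omega_\B=-\ddbar\log(1-|w|^2)$. Using its norm, define semipositive $(1,1)$-forms on $X$ by
\[
 \alpha_s(\xi):=|\partial s(\xi)|^2,\qquad \beta_s(\xi):=|\dbar s(\bar\xi)|^2\qquad(\xi\in T^{1,0}X).
\]
The $(1,1)$-part of $s^*\omega_\B$ is $\alpha_s-\beta_s$. The \emph{Toledo class}, which does not depend on $s$, is
\[
 c_\rho:=c_1(s^*T_{E_\rho/X})=-\frac{m+1}{2\pi}[s^*\omega_\B].
\]

\subsection{Harmonic sections}

The Christoffel symbols of $\omega_\B$ vanish at the origin. Hence a section $s$ is \emph{pluriharmonic} if and only if $\partial\dbar s(x)=0$ for every $x$, in a flat trivialization with $s(x)=0$. On a Riemann surface this is the harmonic map equation.

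One calls $\rho$ \emph{reductive} if the Zariski closure of its image is reductive. If it is not, that closure has a nontrivial unipotent radical and so lies in a proper parabolic subgroup, which is the stabilizer of a point of $\partial\B^m$. Thus a non-reductive $\rho$ fixes a point of $\partial\B^m$. It fixes no point of $\B^m$, because the stabilizers of such points are compact.

\begin{theorem}[Corlette {\normalfont\cite[Corollary~3.5]{Corlette}}]\label{thm:corlette}
If $\rho$ is reductive, then $E_\rho\to X$ has a harmonic section.
\end{theorem}

The Euclidean counterpart is a standard consequence of Hodge theory.

\begin{lemma}\label{lem:hodge}
Every isometric action of $\pi_1(R)$ on $\R^k$ admits an equivariant harmonic map $\tR\to\R^k$.
\end{lemma}

\begin{proof}
Take a smooth equivariant map $\sigma_0$. Then $d\sigma_0$ is a closed $1$-form on $R$ with values in the flat orthogonal bundle given by the linear part of the action. By the Hodge theorem, $d\sigma_0-df$ is harmonic for some smooth section $f$ of this bundle. The map $\sigma_0-f$ is equivariant and harmonic.
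\end{proof}

The next result is needed only for Theorem~\ref{thm:higher}. Let $\mathfrak p\simeq T_0\B^m$ be the noncompact part of the Cartan decomposition of $\mathfrak{su}(m,1)$.

\begin{theorem}[Siu--Sampson {\normalfont\cite{Siu,Sampson}; see \cite[Theorem~2.3]{CT} and \cite{Toledo}}]\label{thm:sampson}
A harmonic section $s$ of $E_\rho\to X$ is pluriharmonic. At a point where $s(x)=0$, the space $ds(T^{1,0}_xX)$ is an abelian subspace of $\mathfrak p\otimes\C$.
\end{theorem}

Explicitly, put $a_\xi=\partial s(\xi)$ and $b_\xi=\dbar s(\bar\xi)$, regarded as column vectors. Then $ds(\xi)$ is the matrix $\left(\begin{smallmatrix}0&a_\xi\\ b_\xi^*&0\end{smallmatrix}\right)$, so the theorem gives
\begin{equation}\label{eq:abelian}
 a_\xi b_{\xi'}^*=a_{\xi'}b_\xi^*\qquad(\xi,\xi'\in T^{1,0}_xX).
\end{equation}

\section{Proofs of the main results}

\subsection{Common Levi form estimates}

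\begin{lemma}\label{lem:criterion}
Let $\eta$ be a smooth closed real $(1,1)$-form on $X$ whose class is K\"ahler; on a Riemann surface this means $\int_R\eta>0$. If a smooth function $P\ge0$ on $E_\rho$ satisfies $\ddbar P\ge p^*\eta$, then $E_\rho$ is Stein.
\end{lemma}

\begin{proof}
By the $\partial\dbar$-lemma, after adding to $P$ a nonnegative function on $X$ we may assume $\eta>0$. Let $s$ be any smooth section. Cover $X$ by finitely many coordinate balls $U$, each relatively compact in a flat trivializing chart. Over $U$,
\[
 \log\Phi_s=-\log(1-|w|^2)+\log\frac{|1-\langle s(x),w\rangle|^2}{1-|s(x)|^2}.
\]
The last term is smooth near $\overline U\times\overline{\B^m}$ and pluriharmonic in $w$. So for a vector with base component $\xi$ and fibre component $v$ we have, in Euclidean norms,
\[
 (\ddbar\log\Phi_s)(\xi,v)\ge|v|^2-C|\xi||v|-C|\xi|^2\ge\tfrac12|v|^2-C'|\xi|^2,
\]
with constants uniform on $U\times\B^m$. For a large constant $A$, the function $\log\Phi_s+AP$ is therefore a strictly plurisubharmonic exhaustion of $E_\rho$.
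\end{proof}

\begin{lemma}\label{lem:levi}
Let $D\subset\C$ be open and let $S\colon D\to\C^{m+1}$ be smooth. Then, on $D\times\B^m$,
\begin{equation}\label{eq:levi}
 \ddbar F_S\ge\left(\frac{2\re\bigl(H(S_{x\bar x},Z)\,\overline{H(S,Z)}\bigr)}{-H(Z,Z)}-H(S_x,S_x)\right)\dxx.
\end{equation}
\end{lemma}

\begin{proof}
Both sides are $\mathrm U(m,1)$-invariant, so it is enough to consider a point $(x_0,w)$ with $w=0$. Write $S=(f,h)\in\C^m\times\C$ and restrict to a line $t\mapsto(x_0+t\xi,tv)$. On this line $F_S=|g|^2/(1-|t|^2|v|^2)$, where $g=\bar t\langle f,v\rangle-h$. At $t=0$,
\[
 g=-h,\qquad g_t=-\xi h_x,\qquad g_{t\bar t}=\langle\xi f_x,v\rangle-|\xi|^2h_{x\bar x}.
\]
Consequently
\begin{align*}
 (F_S)_{t\bar t}
 &=|g|^2|v|^2+|g_t|^2+|g_{\bar t}|^2+2\re(\bar g\,g_{t\bar t})\\
 &=|hv-\xi f_x|^2+|g_{\bar t}|^2+\bigl(2\re(\bar h\,h_{x\bar x})-|f_x|^2+|h_x|^2\bigr)|\xi|^2.
\end{align*}
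The last bracket is the coefficient in \eqref{eq:levi} at $Z=(0,1)$.
\end{proof}

\begin{proposition}\label{prop:harmonic}
If $s$ is a pluriharmonic section of $E_\rho\to X$, then $\ddbar\Phi_s\ge p^*\beta_s$.
\end{proposition}

\begin{proof}
By restriction to holomorphic discs in $X$, we may assume that the base is a disc with coordinate $x$. At a given $x_0$, arrange that $s=0$, so that $s_{x\bar x}=0$. The normalized lift is $S=(s,1+\frac12|s|^2)+O(|s|^3)$. Hence, at $x_0$,
\[
 S_x=(s_x,0),\qquad S_{x\bar x}=\tfrac12\bigl(|s_x|^2+|s_{\bar x}|^2\bigr)S.
\]
On the fibre over $x_0$, the coefficient in \eqref{eq:levi} is thus $(|s_x|^2+|s_{\bar x}|^2)\Phi_s-|s_x|^2$. This is at least $|s_{\bar x}|^2$ because $\Phi_s\ge1$.
\end{proof}

\subsection{Ball bundles over compact Riemann surfaces}

\subsubsection{Reductive monodromy}

\begin{proposition}\label{prop:reductive}
If $\rho$ is reductive, then $E_\rho\to R$ is weakly $1$-complete, and it is Stein unless it has a holomorphic section.
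\end{proposition}

\begin{proof}
Theorem~\ref{thm:corlette} gives a harmonic section $s$. By Proposition~\ref{prop:harmonic}, the exhaustion $\Phi_s$ is plurisubharmonic. If $s$ is not holomorphic, then $\int_R\beta_s>0$, and Lemma~\ref{lem:criterion} applies to $P=\Phi_s$.
\end{proof}

\subsubsection{Non-reductive monodromy}

Now let $\rho$ be non-reductive, so that it preserves a null line. Choose linear coordinates $Z=(z,\zeta,y)\in\C^{m-1}\times\C\times\C$ in which
\[
 H(Z,Z)=|z|^2-2\re(\zeta\bar y)
\]
and this line is spanned by $N=(0,1,0)$. In the chart $y=1$, the ball is the Siegel domain
\[
 \delta:=2\re\zeta-|z|^2>0.
\]
Each $\rho(\gamma)$ has a unique $H$-unitary lift $\hat\rho(\gamma)$ with $\hat\rho(\gamma)N=\lambda_\gamma N$ and $\lambda_\gamma>0$. By uniqueness, $\hat\rho$ and $\lambda$ are homomorphisms. Since $y=-H(Z,N)$, the map $\hat\rho(\gamma)$ multiplies $y$ by $\lambda_\gamma^{-1}$. In the chart $y=1$ it therefore acts affinely and multiplies $\delta$ by $\lambda_\gamma^2$. This gives the usual formula
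\begin{equation}\label{eq:action}
 \rho(\gamma)(z,\zeta)=\Bigl(\lambda_\gamma U_\gamma z+a_\gamma,\ \lambda_\gamma^2\zeta+\lambda_\gamma\langle U_\gamma z,a_\gamma\rangle+\tfrac12|a_\gamma|^2+\sqrti\,t_\gamma\Bigr),
\end{equation}
with $U_\gamma$ unitary, $a_\gamma\in\C^{m-1}$ and $t_\gamma\in\R$.

\begin{proposition}\label{prop:nodilation}
If $\lambda$ is trivial, then $E_\rho$ is Stein.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:hodge} there is a harmonic map $\sigma\colon\tR\to\C^{m-1}$ equivariant for $z\mapsto U_\gamma z+a_\gamma$. The function $|z-\sigma(x)|^2$ descends to $E_\rho$. As $z-\sigma$ is pluriharmonic,
\begin{equation}\label{eq:euclid}
 \ddbar|z-\sigma|^2\ge|\sigma_{\bar x}|^2\,\dxx.
\end{equation}
So Lemma~\ref{lem:criterion} applies unless $\sigma$ is holomorphic.

Suppose that $\sigma$ is holomorphic. Since \eqref{eq:action} is affine in $\zeta$, a partition of unity on $R$ gives a smooth function $b$ such that $(\sigma,b)\colon\tR\to\C^m$ is equivariant. The function $\delta$ is invariant on all of $\C^m$, so the $1$-form $(\sigma,b)^*\dbar\delta$ descends to $R$. Its differential is $-\sum_jd\sigma_j\wedge d\bar\sigma_j=-|\sigma_x|^2dx\wedge d\bar x$. By Stokes' theorem, $\sigma$ is constant.

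After conjugating $\rho$ by a map of the form \eqref{eq:action}, we may assume $\sigma=0$. Then every $a_\gamma$ vanishes, and $\rho(\gamma)(z,\zeta)=(U_\gamma z,\zeta+\sqrti\,t_\gamma)$. Some $t_\gamma$ is nonzero, since otherwise $\rho$ would fix the interior point $(0,1)$. Lemma~\ref{lem:hodge} gives a real harmonic function $\tau$ with $\tau(\gamma x)=\tau(x)+t_\gamma$. It is real and nonconstant, so $\tau_{\bar x}\not\equiv0$. The function $P=|\zeta-\sqrti\,\tau|^2$ descends to $E_\rho$, and as in \eqref{eq:euclid} we have $\ddbar P\ge|\tau_{\bar x}|^2\,\dxx$. Lemma~\ref{lem:criterion} applies again.
\end{proof}

\begin{proposition}\label{prop:dilation}
If $\lambda$ is nontrivial, then $E_\rho$ is Stein.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:hodge}, choose a real harmonic function $u$ on $\tR$ with $u(\gamma x)=u(x)+\log\lambda_\gamma$. Then $\partial u$ is a nonzero holomorphic $1$-form on $R$. Choose a smooth real function $\varphi$ on $R$ that is strictly subharmonic on an open neighbourhood $W$ of its finitely many zeros. For $\varepsilon>0$ put $r_\pm=\exp(\pm u+\varepsilon\varphi)$. Then
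\[
 r_\pm(\gamma x)=\lambda_\gamma^{\pm1}r_\pm(x),\qquad
 \frac{(r_\pm)_{x\bar x}}{r_\pm}=|{\pm u_x}+\varepsilon\varphi_x|^2+\varepsilon\varphi_{x\bar x}.
\]
The last expression is positive on $W$ for every $\varepsilon>0$, and on the compact set $R\setminus W$ for small $\varepsilon$. Fix such an $\varepsilon$, so that $r_+$ and $r_-$ are strictly subharmonic.

Take any smooth section $s$ of $E_\rho$, written in the coordinates $(z,\zeta)$, and set
\[
 S^+:=r_+N,\qquad S^-:=r_-\cdot(s,1).
\]
Both maps $\tR\to\C^{m+1}$ are $\hat\rho$-equivariant, because $\hat\rho(\gamma)(s(x),1)=\lambda_\gamma^{-1}(s(\gamma x),1)$. Hence $F_{S^+}=r_+^2/\delta$ and $F_{S^-}$ descend to nonnegative functions on $E_\rho$.

We apply Lemma~\ref{lem:levi} with $Z=(z,\zeta,1)$, over a closed coordinate disc in $\tR$. The constants $c,C>0$ and the implied constants below do not depend on $x$ in this disc, on $z$ or on $\zeta$. Since $N$ is null,
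\begin{equation}\label{eq:plus}
 \ddbar F_{S^+}\ge\frac{2r_+(r_+)_{x\bar x}}{\delta}\,\dxx\ge\frac c\delta\,\dxx.
\end{equation}
The $y$-component of $S^-$ is $r_-$. Hence $H(S^-_x,S^-_x)=O(1)$ and
\[
 H(S^-,Z)=-r_-\bar\zeta+O(1+|z|),\qquad
 H(S^-_{x\bar x},Z)=-(r_-)_{x\bar x}\bar\zeta+O(1+|z|).
\]
On the Siegel domain both $\delta$ and $|z|^2$ are at most $2|\zeta|$. After decreasing $c$ if necessary, we obtain
\begin{equation}\label{eq:minus}
\begin{aligned}
 \ddbar F_{S^-}&\ge\frac{2r_-(r_-)_{x\bar x}|\zeta|^2+O(1+|\zeta|^{3/2})}{\delta}\,\dxx\\
 &\ge\frac{c|\zeta|^2-C}{\delta}\,\dxx.
\end{aligned}
\end{equation}
Put $P=F_{S^-}+AF_{S^+}$ with $A\ge1+C/c$. By \eqref{eq:plus}, \eqref{eq:minus} and $\delta\le2|\zeta|\le|\zeta|^2+1$,
\[
 \ddbar P\ge c\,\frac{|\zeta|^2+1}{\delta}\,\dxx\ge c\,\dxx.
\]
The images of finitely many such discs cover $R$. So for large $A$, the form $\ddbar P$ dominates the pullback of a K\"ahler form on $R$, and Lemma~\ref{lem:criterion} applies.
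\end{proof}

\begin{theorem}[= Theorem~\ref{thm:curve}]
Any holomorphic $\B^m$-bundle $E\to R$ is weakly $1$-complete, and the following are equivalent: \textup{(1)} $E$ is Stein; \textup{(2)} $E$ has no holomorphic section; \textup{(3)} every compact analytic subset of $E$ is finite.
\end{theorem}

\begin{proof}
Write $E=E_\rho$. If $\rho$ is reductive, Proposition~\ref{prop:reductive} gives weak $1$-completeness and the implication (2)$\Rightarrow$(1). Otherwise $E$ is Stein by Propositions~\ref{prop:nodilation} and~\ref{prop:dilation}, and both assertions hold again. The maximum principle gives (1)$\Rightarrow$(3). Finally, (3)$\Rightarrow$(2) holds because a holomorphic section embeds $R$ in $E$.
\end{proof}

\subsection{Ball bundles over bases of higher dimension}

\begin{theorem}[= Theorem~\ref{thm:higher}]
If $\dim_\C X\ge2$ and $\rho$ is reductive, then $E_\rho$ is Stein if and only if the class $c_\rho$ is K\"ahler.
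\end{theorem}

\begin{proof}
Theorems~\ref{thm:corlette} and~\ref{thm:sampson} give a pluriharmonic section $s$ satisfying \eqref{eq:abelian}. The trace of \eqref{eq:abelian} says that the real form $s^*\omega_\B$ has no $(2,0)$-part. Hence
\[
 \eta:=\beta_s-\alpha_s=-s^*\omega_\B
\]
is a closed $(1,1)$-form representing a positive multiple of $c_\rho$.

By Proposition~\ref{prop:harmonic}, $\ddbar\Phi_s\ge p^*\beta_s\ge p^*\eta$. If $c_\rho$ is K\"ahler, then $E_\rho$ is Stein by Lemma~\ref{lem:criterion}.

Conversely, suppose that $E_\rho$ is Stein. Take a smooth strictly plurisubharmonic function $\psi$ on $E_\rho$, and let $h\colon X\to\R$ be its pullback by the section $s$. Let $\xi\ne0$ be a $(1,0)$-vector at $x_0$ with $\beta_s(\xi)=0$. In a flat trivialization with $s(x_0)=0$, the map $\kappa(t)=(x_0+t\xi,\,s(x_0+t\xi))$ satisfies $\kappa_{\bar t}=\kappa_{t\bar t}=0$ and $\kappa_t\ne0$ at $t=0$. The chain rule gives
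\[
 (\ddbar h)(\xi)=(\ddbar\psi)(\kappa_t(0))>0.
\]
Thus $\ddbar h$ is positive on the nonzero null vectors of the semipositive form $\beta_s$. By compactness of the unit tangent bundle, for small $\varepsilon>0$,
\begin{equation}\label{eq:kahler}
 \beta_s+\varepsilon\,\ddbar h>0\quad\text{on }X.
\end{equation}

At a maximum point of $h$, \eqref{eq:kahler} forces $\beta_s>0$. So $\xi\mapsto b_\xi$ is injective on a nonempty open set. There, since $\dim_\C X\ge2$, each $\xi\ne0$ admits a $\xi'$ with $b_\xi$ and $b_{\xi'}$ linearly independent, and \eqref{eq:abelian} yields $a_\xi=0$. In local coordinates $s$ is harmonic for the Euclidean metric on the source, so it is real analytic. It follows that $\partial s=0$ on all of $X$. Then $\eta=\beta_s$, and \eqref{eq:kahler} is a K\"ahler form in the class of $\eta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALS}
M.~Adachi, S.~Lee and A.~Seo, \emph{Intermediate pseudoconvexity of fiber bundles}, arXiv:2606.15533 (2026).

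\bibitem{Barrett}
D.~E.~Barrett, \emph{Global convexity properties of some families of three-dimensional compact Levi-flat hypersurfaces}, Trans. Amer. Math. Soc. \textbf{332} (1992), 459--474.

\bibitem{CT}
J.~A.~Carlson and D.~Toledo, \emph{Harmonic mappings of K\"ahler manifolds to locally symmetric spaces}, Publ. Math. IH\'ES \textbf{69} (1989), 173--201.

\bibitem{Corlette}
K.~Corlette, \emph{Flat $G$-bundles with canonical metrics}, J. Differential Geom. \textbf{28} (1988), 361--382.

\bibitem{DP}
J.-P.~Demailly and M.~P\u{a}un, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. \textbf{159} (2004), 1247--1274.

\bibitem{DF}
K.~Diederich and J.~E.~Forn{\ae}ss, \emph{A smooth pseudoconvex domain without pseudoconvex exhaustion}, Manuscripta Math. \textbf{39} (1982), 119--123.

\bibitem{DO}
K.~Diederich and T.~Ohsawa, \emph{Harmonic mappings and disc bundles over compact K\"ahler manifolds}, Publ. Res. Inst. Math. Sci. \textbf{21} (1985), 819--833.

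\bibitem{Grauert}
H.~Grauert, \emph{On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. \textbf{68} (1958), 460--472.

\bibitem{Ohsawa}
T.~Ohsawa, \emph{On the local pseudoconvexity of certain analytic families of $\C$}, Ann. Inst. Fourier \textbf{68} (2018), 2811--2818.

\bibitem{Royden}
H.~L.~Royden, \emph{Holomorphic fiber bundles with hyperbolic fiber}, Proc. Amer. Math. Soc. \textbf{43} (1974), 311--312.

\bibitem{Sampson}
J.~H.~Sampson, \emph{Applications of harmonic maps to K\"ahler geometry}, Contemp. Math. \textbf{49} (1986), 125--134.

\bibitem{Seo}
A.~Seo, \emph{Weakly $1$-completeness of holomorphic fiber bundles over compact K\"ahler manifolds}, J. Lond. Math. Soc. \textbf{106} (2022); arXiv:1907.11151.

\bibitem{Siu}
Y.-T.~Siu, \emph{The complex-analyticity of harmonic maps and the strong rigidity of compact K\"ahler manifolds}, Ann. of Math. \textbf{112} (1980), 73--111.

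\bibitem{Stehle}
J.-L.~Stehl\'e, \emph{Fonctions plurisousharmoniques et convexit\'e holomorphe de certains fibr\'es analytiques}, S\'eminaire Pierre Lelong 1973/74, Lecture Notes in Math. \textbf{474}, Springer, 1975, 155--179.

\bibitem{Takakura}
M.~Takakura, \emph{Stein criteria for holomorphic fibre bundles}, arXiv:2611.01693 (2026).

\bibitem{Toledo}
D.~Toledo, \emph{Rigidity theorems in K\"ahler geometry and fundamental groups of varieties}, in Several Complex Variables, MSRI Publ. \textbf{37}, Cambridge Univ. Press, 1999, 509--533.

\end{thebibliography}

\end{document}
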